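\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,portrait]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[CM points, modular symbols, and $p$-adic Mahler measures]{CM points, modular symbols, and the $p$-adic Mahler measures of $x^3+y^3+1-kxy$}
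\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao and Guo expressed the Mahler measure of $x^3+y^3+1-kxy$ at certain CM points of class number $\leqslant 3$ as an $L$-value of a theta series, and Samart and Tao gave the formula for any class number. We prove that every such identity also holds $p$-adically, with the same theta series and the same constant, at each prime $p\geqslant5$ not dividing the discriminant. Supersingular primes are included, and the condition that $k$ lie outside a hypocycloid is not needed. The $p$-adic identities are explicit congruences between the constant terms of the powers of the polynomial and modular symbols.
\end{abstract}

\maketitle

\section{Introduction}

The (logarithmic) Mahler measure $m(P)$ of a non-zero Laurent polynomial $P$ is the mean value of $\log|P|$ on the unit torus. Since the work of Deninger \cite{Den97} and Boyd \cite{Boy98}, one expects $m(P)$ to be related to $L(E,2)$ for many polynomials that define an elliptic curve $E$. One of Boyd's test cases is the Hesse family
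\[Q_k(x,y)=x^3+y^3+1-kxy.\]

We first recall what is known for the members with complex multiplication (CM). Let $\tau$ be a CM point in the upper half plane. Choose a cube root $\varpi$ of $\eta(3\tau)^9/\eta(\tau)^3$ and put
\[k=\frac1\varpi\sum_{m,n\in\Z}e^{2\pi i(m^2+mn+n^2)\tau},\qquad\text{so that}\qquad k^3=27+\Bigl(\frac{\eta(\tau)}{\eta(3\tau)}\Bigr)^{12}.\]
Every CM member of the family arises in this way. Let $a_\tau$ be the positive integer for which $\N(m,n)=a_\tau|3m\tau+n|^2$ is a primitive integral form, and let $D$ be the discriminant of $\N$. With $\chi=\bigl(\frac{-3}{\cdot}\bigr)$, put
\[\Theta_\tau(z)=\sum_{m,n\in\Z}\chi(n)(3m\bar\tau+n)e^{2\pi i\N(m,n)z},\qquad c_\tau=\frac98a_\tau\sqrt{3|D|}.\]
Then $\Theta_\tau$ is a cusp form of weight $2$, level dividing $9|D|$ and character $\bigl(\frac{-3D}{\cdot}\bigr)$. The values of $k$ for which $Q_k$ vanishes on the torus fill a region $\mathcal K$ bounded by a hypocycloid. The Kronecker--Eisenstein formula of Rodriguez Villegas specializes as follows.

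\begin{thm}[\cite{RV99,TG25,ST24}]\label{real}
Suppose that $\tau$ lies in the fundamental domain $|\re\tau|\leqslant\frac12$, $|3\tau\pm1|\geqslant1$ of $\Gamma_0(3)$, and that $k$ is not an interior point of $\mathcal K$. Then
\[m(Q_k)=\frac{c_\tau}{\pi^2}\re L(\Theta_\tau,2).\]
\end{thm}

The main theorem of Tao and Guo \cite[Theorem 1.2]{TG25} is a list of instances with class number $\leqslant3$ and $c_\tau\in\Q$. For example, $\tau=2i/\sqrt3$ gives $k^3=729+405\sqrt3$ and $c_\tau=27/2$, and $\Theta_\tau$ is twice their form $F_{144}$. Samart and Tao \cite{ST24} treated all CM points and obtained determinant identities of orders $2$ and $4$.

In this paper we show that Theorem \ref{real} is the archimedean member of a family of identities indexed by the places of $\Q$. To see what the other members should be, we rewrite both sides. Put $u=x^2/y$, $v=y^2/x$, $w=1/(xy)$. Then $uvw=1$ and $-Q_k/(xy)$ equals
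\[P=k-u-v-w.\]
Let $Z(n)$ be the mean value of $P^n$ on the torus. For integers $n\geqslant0$ it is the constant term
\[Z(n)=\sum_{0\leqslant j\leqslant n/3}(-1)^j\binom{n}{3j}\frac{(3j)!}{j!^3}k^{n-3j}.\]
When $\im\tau$ is large, $Z(n)$ makes sense for complex $n$, and we have $\re Z'(0)=m(Q_k)$ and $Z(-1)=\varpi$. For a cusp form $f$ of weight $2$, normalize the modular symbols by
\[[x]_f=\frac4\varpi\int_x^{i\infty}f(z)\,dz.\]
Termwise integration gives $\int_0^1x[x]_f\,dx=L(f,2)/(\pi^2\varpi)$. If we call this number $L_\infty(f,2)$, then Theorem \ref{real} reads
\begin{equation}\label{model}
\re Z'(0)=\re\bigl(c_\tau L_\infty(\Theta_\tau,2)\,Z(-1)\bigr).
\end{equation}

Now fix a prime $p\nmid6D$ and an embedding $\overline\Q\subset\C_p$. Let $W=W(\overline\F_p)$, with Frobenius $\sigma$. Then $k\in W$ by Lemma \ref{reduction}. Since $p^r\to0$, the natural substitutes for $Z'(0)$ and $Z(-1)$ are
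\[b_r=\frac{Z(p^r)-Z(p^{r-1})^\sigma}{p^r},\qquad h_r=Z(p^r-1).\]
Put $\eps=\bigl(\frac{-3D}{p}\bigr)$ and $p^*=\chi(p)p$. Write $\Theta_\tau$ as a sum of eigenforms $f$ of $T_p$ with distinct eigenvalues $a_p(f)$. For $x\in\Z[1/p]$ the numbers $[x]_f$ are algebraic and $p$-adically bounded (see Section \ref{link}). Let $\alpha$ be a root of $X^2-a_p(f)X+\eps p$ with $\ord_p\alpha<1$. Following Mazur, Tate and Teitelbaum \cite{MTT86}, define a distribution on $\Z_p$ and its first moment by
\[\mu_{f,\alpha}(a+p^r\Z_p)=\frac1{\alpha^r}\Bigl[\frac a{p^r}\Bigr]_f-\frac{\eps}{\alpha^{r+1}}\Bigl[\frac a{p^{r-1}}\Bigr]_f,\qquad L_{p,\alpha}(f,2)=\int_{\Z_p}x\,d\mu_{f,\alpha}.\]
The usual value at $2$ of the cyclotomic $p$-adic $L$-function is the integral over $\Z_p^\times$, which equals $(1-p/\alpha)L_{p,\alpha}(f,2)$.

The form $\Theta_\tau$ is a combination of forms attached to Hecke characters of $K=\Q(\sqrt D)$. If $p$ splits in $K$, each $f$ therefore has a unit root $\alpha_f$, and we put $L_p(\Theta_\tau,2)=\sum_fL_{p,\alpha_f}(f,2)$. If $p$ is inert, then $T_p\Theta_\tau=0$ and both roots $\alpha=\pm\sqrt{p^*}$ are allowed. Our main result is the counterpart of \eqref{model}.

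\begin{thm}\label{main}
Let $\tau$ be any CM point and let $p$ be any prime not dividing $6D$.
\begin{enumerate}
\item If $p$ splits in $K$, then every $h_r$ is a unit and
\[b_r\equiv c_\tau L_p(\Theta_\tau,2)\,h_r\pmod{p^r}\qquad\text{for all }r\geqslant1.\]
In particular $\lim_{r\to\infty}b_r/h_r=c_\tau L_p(\Theta_\tau,2)$.
\item If $p$ is inert in $K$, then there is exactly one pair $m_0,m_1\in W$ such that
\[b_r\equiv m_0h_r+m_1h_{r-1}^\sigma\pmod{p^r}\qquad\text{for all }r\geqslant1,\]
and for both $\alpha=\pm\sqrt{p^*}$ we have
\[m_0+\frac{\eps}{\alpha}m_1^\sigma=c_\tau L_{p,\alpha}(\Theta_\tau,2).\]
\end{enumerate}
\end{thm}

There is no condition on the class number, on $c_\tau$, or on the position of $k$ relative to $\mathcal K$. Recall that for $|k|>3$ the Mahler measure is the real part of $\log k-\sum_{j\geqslant1}\frac{(3j)!}{3j\cdot j!^3}k^{-3j}$. Our proof also evaluates the truncation of this series modulo $p$.

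\begin{cor}\label{modp}
For every CM point $\tau$ and every $p\nmid6D$,
\[\frac{k^p-k^\sigma}{p}-\sum_{1\leqslant j<p/3}\frac{(3j)!}{3j\cdot j!^3}k^{p-3j}\equiv\eps\biggl(c_\tau\sum_{a=1}^{p-1}a\Bigl[\frac ap\Bigr]_{\Theta_\tau}\biggr)^{\!\sigma}\pmod p.\]
\end{cor}

For rational $k$ the two cases of Theorem \ref{main} can be merged. Take $\tau=\frac{1+i\sqrt3}2$ and $\varpi$ real. Then $k=-6$ and $\Theta_\tau=2f_{27}$, where $f_{27}(z)=\eta(3z)^2\eta(9z)^2$. Theorem \ref{real} becomes Rodriguez Villegas' identity $m(Q_{-6})/Z(-1)=\frac{81}4L_\infty(f_{27},2)$.

\begin{cor}\label{cond27}
Let $k=-6$ and $p\geqslant5$. Let $\alpha,\beta$ be the roots of $X^2-a_p(f_{27})X+p$, ordered in any way such that $\ord_p\alpha<1$. Then
\[\lim_{r\to\infty}\frac{b_r-\beta b_{r-1}}{h_r-\beta h_{r-1}}=\frac{81}{4}L_{p,\alpha}(f_{27},2).\]
\end{cor}

These are formulas of the type predicted by Perrin-Riou's $p$-adic Beilinson conjecture \cite{PR95}. Mahler measures over $p$-adic fields were introduced by Besser and Deninger \cite{BD99}. They connected one of their measures with the syntomic regulator, and through the theorem of Coleman and de Shalit \cite{CdS88} with $p$-adic $L$-values of CM elliptic curves. Bannai and Kings \cite{BK10} treated Eisenstein classes for Hecke characters at split primes, and part (1) of Theorem \ref{main} is close in substance to these works. At supersingular primes, Bannai, Kobayashi and Tsuji \cite{BKT10} computed the elliptic polylogarithm in terms of $p$-adic Eisenstein--Kronecker numbers. Symbols of modular units are related to cyclotomic $p$-adic $L$-values by a theorem of Brunault \cite{Bru10}, and Asakura and Chida \cite{AC23} used it for one explicit symbol on one curve. Hypergeometric expressions for syntomic regulators at ordinary primes are given in \cite{Asa18} and, for the Hesse family, in \cite{Nem26}. We know of no earlier proof of part (2) or of Corollary \ref{modp}. An approach through Kato's Euler system and Perrin-Riou's reciprocity law is conceivable, but our proof uses neither.

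The plan is as follows. In Section \ref{cm} we write the modular symbols of $\Theta_\tau$ as sums over torsion points. In Section \ref{regulators} we read off a syntomic regulator from the numbers $b_r$. In Section \ref{tower} we express this regulator as a residue on the tower of $p$-power isogenies. The two are compared in Section \ref{link}. At inert primes the comparison rests on a factorization of $X-1$, where $X$ is built from the Weil pairing (Lemma \ref{factor}).

\section{CM points and modular symbols}\label{cm}

With $x_0=-1/u$ and $y_0=v/u$, the curve $P=0$ becomes $E\setminus\{O,\pm T\}$, where
\[E:y_0^2+kx_0y_0+y_0=x_0^3\]
has discriminant $k^3-27$ and $T=(0,0)$ has order $3$. The functions $u,v,w$ have a double zero at $O,T,-T$ respectively, and simple poles at the other two points. Translation by $T$ permutes them cyclically, and $[-1]$ exchanges $v$ and $w$. The invariant differential is $\omega=d\log u/(v-w)$. By cyclic symmetry,
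\begin{equation}\label{g}
d\log(w/v)=3g\,\omega,\qquad\text{where }g=u-k/3.
\end{equation}

The classical parametrization of $X_1(3)$ gives $E(\C)=\C/L$ with
\[L=2\pi i\varpi(\Z+3\tau\Z),\qquad\omega=dz,\qquad T=2\pi i\varpi\tau.\]
For $\gamma=2\pi i\varpi(3m\tau+n)$ write $\chi(\gamma)=\chi(n)$ and $\N(\gamma)=\N(m,n)$. Let $\pi A$ be the area of $\C/L$ and let $\delta=i\sqrt{|D|}$. Then $\delta$ is an endomorphism of $E$, and $2\pi i\N(\gamma)=\delta|\gamma|^2/A$. For a non-zero integer $n$, define a function on $E[n]$ by
\[e_n(\gamma/n)=e^{4\pi i\N(\gamma)/n}.\]
Up to a sign convention, $e_n(z)$ is the Weil pairing of $z$ and $\delta z$. From now on we abbreviate $[x]=c_\tau[x]_{\Theta_\tau}$.

\begin{lem}\label{symbols}
Let $n=p^r$ and $2aa'D\equiv1\pmod n$. Then
\[\frac1n\sum_{z\in E[n]}g(z)e_n(z)^a=-\frac{2}{9\delta}\Bigl(\frac Dp\Bigr)^r\Bigl[\frac{a'}n\Bigr].\]
\end{lem}

\begin{proof}
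Sums over $L\setminus\{0\}$ are taken with a factor $e^{-y|\gamma|^2}$, and then $y\to0^+$. Integrating $\Theta_\tau$ termwise gives
\begin{equation}\label{latticesum}
[x]=-\frac92\sqrt{3|D|}\sum_\gamma\frac{\chi(\gamma)}{\gamma}e^{2\pi ix\N(\gamma)}.
\end{equation}
Put $(\gamma,z)=\exp((\gamma\bar z-\bar\gamma z)/A)$. The function $E_1(z)=\sum_\gamma(\gamma,z)/\gamma$ is $L$-periodic, and $E_1(z)+\bar z/A$ is meromorphic, with simple poles of residue $1$ on $L$. By \eqref{g}, the elliptic functions $g(z)$ and $E_1(z+T)-E_1(z-T)$ have the same polar parts. Both have sum zero over the translates by $O,\pm T$, so they are equal. Since $(\gamma,T)-(\gamma,-T)=-i\sqrt3\chi(\gamma)$, we obtain
\[g(z)=-i\sqrt3\sum_\gamma\frac{\chi(\gamma)}\gamma(\gamma,z).\]
Given $\gamma$, choose $\gamma_0\in L$ with $2a\delta\gamma_0\equiv\gamma\pmod{nL}$. Completing the square and evaluating the binary Gauss sum gives
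\[\frac1n\sum_{z\in E[n]}(\gamma,z)e_n(z)^a=\Bigl(\frac Dp\Bigr)^re^{-4\pi ia\N(\gamma_0)/n}=\Bigl(\frac Dp\Bigr)^re^{2\pi ia'\N(\gamma)/n}.\]
Now compare with \eqref{latticesum}.
\end{proof}

Let $\theta$ be the Weierstrass sigma function of $L$, multiplied by the factor $e^{-s_2z^2/2}$ for which
\begin{equation}\label{theta}
\theta(z+\gamma)=\pm\exp\bigl(\bar\gamma(z+\gamma/2)/A\bigr)\theta(z),
\end{equation}
with the plus sign exactly when $\gamma\in2L$. The function $\vartheta=\theta v$ has zeros and poles only above $\pm T$. Put $\omega^*=d(\vartheta'/\vartheta)$. This is a differential of the second kind, and \eqref{theta} gives $[\delta]^*\omega^*=-\delta\omega^*$ in cohomology. We normalize the cup product by $\langle\nu,\nu'\rangle=\sum\Res(\nu'\int\nu)$, so that $\langle\omega^*,\omega\rangle=1$. These two properties determine the class of $\omega^*$, which is therefore defined over $K(k)$.

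\begin{lem}\label{reduction}
The number $k$ lies in a finite unramified extension of $\Z_p$, and $E$ has good reduction. The module $H=H^1_{\mathrm{dR}}(E/W)$ has basis $\omega,\omega^*$, and its Frobenius $\Phi$ behaves as follows.
\begin{enumerate}
\item If $p$ splits, then $\Phi\omega^*=\alpha_0\omega^*$ and $\Phi\omega=p\alpha_0^{-1}\omega$ for a unit $\alpha_0$.
\item If $p$ is inert, then $k\in W(\F_{p^2})$ and $[p^*]$ reduces to the $p^2$-power Frobenius of $E$. Moreover $\Phi\omega/p$ generates $W\omega^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $k$ is the value at $\tau$ of a modular function of level $3$. By Shimura reciprocity it lies in an abelian extension of $K$ unramified outside $3D$. Since $p^*\equiv1\pmod3$, the prime $(p^*)$ splits completely in $K(k)$ when $p$ is inert. The invariant $j(E)=k^3(k^3-24)^3/(k^3-27)$ is an algebraic integer. Hence $k$ is integral and $k^3-27$ divides $3^6$.

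As $2\delta$ is a unit, $H$ is the sum of the eigenlines $W\omega$ and $W\omega^*$ of $[\delta]^*$. The $\sigma$-linear map $\Phi$ commutes with $[\delta]^*$. So it preserves these lines if $p$ splits, and exchanges them if $p$ is inert. We always have $\Phi\omega\in pH$ and $\langle\Phi\omega^*,\Phi\omega\rangle=p$. This gives (1) and the last assertion of (2).

Finally let $p$ be inert. The reduction of the cubic $Q_k=0$ is supersingular, and all its $3$-torsion is rational over $\F_{p^2}$. Its $p^2$-power Frobenius differs from $[p^*]$ by an automorphism that fixes the $3$-torsion, and such an automorphism is trivial. The same relation then holds on the isogenous curve $E$.
\end{proof}

We call a residue disc of $E$ a \emph{torsion disc} if it meets $E[p^\infty]$. No such disc contains a non-zero torsion point of order prime to $p$. Hence a rational function is bounded on the union of the torsion discs if all its poles reduce to such points.

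\begin{lem}\label{psi}
Let $n=\pm p^j$ with $j\geqslant1$. Then
\[\psi_n(z)=\frac{\vartheta((\delta+n)z)}{\vartheta((\delta-n)z)}\]
is a rational function on $E$, defined over $W[1/p]$. It is an integral unit on every torsion disc, and its restriction to $E[n]$ is $e_n$.
\end{lem}

\begin{proof}
Since $|\delta+n|=|\delta-n|$, formula \eqref{theta} shows that $\psi_n$ is periodic. At $z=\gamma/n$ it gives
\[\psi_n(z)=\frac{\vartheta(\delta z+\gamma)}{\vartheta(\delta z-\gamma)}=\exp(2\bar\gamma\delta z/A)=e_n(z).\]
The divisor of $\psi_n$ is supported on $[\delta\pm n]^{-1}\{T,-T\}$, which consists of non-zero points of order prime to $p$. Together with $\psi_n(O)=1$, this gives the remaining assertions.
\end{proof}

\section{The relations with regulators}\label{regulators}

Let $V$ be a smooth affine scheme of relative dimension $n-1$ over $W$, defined over a finite extension of $\Z_p$. Let $\varphi$ be an overconvergent $\sigma$-linear lift of Frobenius. For units $f_i$ on $V$ put $\reg\{f\}=\ell(f)=\frac1p\log(f^p/\varphi f)$ and, recursively,
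\begin{equation}\label{reg}
\begin{split}
\reg\{f_1,\dots,f_n\}={}&\ell(f_1)\,d\log f_2\wedge\dots\wedge d\log f_n\\
&-\frac\varphi p(d\log f_1)\wedge\reg\{f_2,\dots,f_n\}.
\end{split}
\end{equation}
We use three known facts.
\begin{enumerate}
\item[(S1)] The class of \eqref{reg} in rigid cohomology does not depend on $\varphi$. For $n=2$, the class $(1-\Phi/p^2)^{-1}\reg\{f_1,f_2\}$ is the normalized syntomic regulator. It is bimultiplicative and commutes with pullbacks, including those defined over ramified extensions \cite{Bes00a,Bes00b}.
\item[(S2)] Suppose that $n\leqslant p-2$ and that $V$ is the complement of a relative normal crossings divisor in a smooth proper scheme. The syntomic symbol map then gives a class in logarithmic de Rham cohomology over $W$. It restricts to the class of \eqref{reg}, both in rigid cohomology and in the cohomology of the $p$-adically completed de Rham complex of $V$ \cite{Kat91,Tsu99}.
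\item[(S3)] Let $V\subset E$ be open. There is a functorial projection $\pr:H^1_{\mathrm{rig}}(V)\to H[1/p]$ that commutes with $\Phi$. If $\nu$ is of the second kind and regular on $V$, with Coleman primitive $F_\nu$, then $\langle\nu,\pr\xi\rangle=\sum\Res(F_\nu\xi)$. The sum runs over the boundary annuli of the missing residue discs \cite[\S4]{Bes00b}.
\end{enumerate}

The constant-term functionals in the next proposition are of the kind used by Beukers and Vlasenko \cite{BV21}.

\begin{pro}\label{kappa}
The class $\rho=\reg\{v,u\}$ lies in $H$. There are $W$-linear maps $\kappa_r:H\to W/p^r$ for $r\geqslant0$ such that, for $r\geqslant1$ and $\nu\in H$,
\[\kappa_r(\rho)=b_r,\quad\kappa_r(\omega)=h_r,\quad\kappa_r(\Phi\omega/p)=h_{r-1}^\sigma,\quad\kappa_r(\Phi\nu)=p\,\kappa_{r-1}(\nu)^\sigma.\]
\end{pro}

\begin{proof}
The tame symbols of $\{v,u\}$ are $\pm1$. So the class given by (S2) has no residues and lies in $H$.

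Let $V$ be the complement of $P=0$ in the torus with coordinates $u,v$. Put $\omega_0=d\log u\wedge d\log v$, and take $\varphi(u)=u^p$, $\varphi(v)=v^p$. For $f$ in the $p$-adic completion of $\mathcal O(V)$, let $\CT(f)$ be the constant term obtained by expanding $1/P=-u^{-1}\sum_j((k-v-w)/u)^j$. Then $\CT\circ\varphi=\sigma\circ\CT$. If $u,v,w$ are given the degrees $2,-1,-1$, then $1/P$ and $\ell(P)$ involve only negative degrees. Hence $\CT(1/P)=\CT(\ell(P))=0$. If $f\omega_0$ is the differential of an integral form, then $\CT(f)=0$, and integration by parts gives $\CT(P^{p^r}f)\equiv0\pmod{p^r}$.

Choose a smooth toric compactification whose boundary meets $E$ transversally, and let $M$ be the second logarithmic de Rham cohomology of $V$ over $W$. The residue sequence is
\[W\omega_0\longrightarrow M\longrightarrow H^1_{\mathrm{dR}}(E,\log\{O,\pm T\})\longrightarrow0.\]
Thus each $\nu\in H$ has a unique lift $\tilde\nu\in M$ whose restriction $f_\nu\omega_0$ to the completion of $V$ satisfies $\CT(f_\nu)=0$. We set $\kappa_r(\nu)=\CT(P^{p^r}f_\nu)$.

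The form $\omega_0/P$ has residue $\omega$, so $\kappa_r(\omega)=h_r$. The residue of $\reg\{P,u,v\}=\ell(P)\omega_0$ may be computed in rigid cohomology with a lift such that $\varphi(P)=P^p$. By \eqref{reg} it is $-\reg\{u,v\}=\rho$. By (S2), which applies because $p\geqslant5$, we may take $f_\rho=\ell(P)$. Now
\begin{equation}\label{power}
\varphi(P)^{p^{r-1}}=P^{p^r}\exp(-p^r\ell(P))\equiv P^{p^r}-p^rP^{p^r}\ell(P)\pmod{p^{2r}},
\end{equation}
and taking constant terms gives $\kappa_r(\rho)=b_r$.

The residue of $\Phi\tilde\nu$ is $p\Phi\nu$. We have $\tilde\omega\in\mathrm{Fil}^2M$, and $M=\mathrm{Fil}^1M$ because the surface is toric. Restriction commutes with the divided Frobenius maps $\Phi/p^i$ on $\mathrm{Fil}^i$. So we may take $f_{\Phi\omega/p}=1/\varphi(P)$ and $f_{\Phi\nu}=p\varphi(f_\nu)$. The last two formulas follow from \eqref{power} modulo $p^r$.
\end{proof}

For $m\in\Z$ put
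\[U_m=\sigma^{-m}\langle\Phi^m\omega^*,\rho\rangle,\qquad m_0=U_0.\]
Thus $m_0$ is the coefficient of $\omega$ in $\rho$.

\begin{cor}\label{coordinates}
\begin{enumerate}
\item If $p$ splits, then the $h_r$ are units, all $U_m$ lie in $W$, and $b_r\equiv m_0h_r\pmod{p^r}$.
\item If $p$ is inert, write $\rho=m_0\omega+m_1\Phi\omega/p$. Then $(m_0,m_1)$ is the unique solution of the congruences in Theorem \ref{main}(2). Moreover $U_{2i}=(p^*)^im_0$ and $U_{2i+1}=(p^*)^im_1^\sigma$.
\end{enumerate}
In both cases $b_1\equiv U_1^\sigma\pmod p$.
\end{cor}

\begin{proof}
(1) By Lemma \ref{reduction} we have $\omega^*\in\Phi^rH$, so $\kappa_r(\omega^*)=0$ and $b_r\equiv m_0h_r$. Applying $\kappa_r$ to $\omega=\alpha_0\Phi\omega/p$ gives $h_r\equiv\alpha_0h_{r-1}^\sigma$. Since $h_0=1$, all $h_r$ are units. The $U_m$ are integral because $\alpha_0$ is a unit, and $b_1\equiv\alpha_0m_0=U_1^\sigma$.

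(2) The congruences follow from Proposition \ref{kappa}. Applying $\kappa_r$ to $\omega=\chi(p)\Phi(\Phi\omega/p)$ gives
\begin{equation}\label{hrec}
h_1\equiv0\pmod p,\qquad h_r\equiv p^*h_{r-2}\pmod{p^r}\quad(r\geqslant2).
\end{equation}
Hence $\ord_ph_{2i}=i$ and $\ord_ph_{2i+1}\geqslant i+1$. After division by $p^i$, the congruences for $r=2i$ and $2i+1$ form a linear system with unit determinant. They determine $m_0,m_1$ modulo $p^i$, which proves uniqueness. The classes $\omega,\omega^*,\rho$ are defined over $W(\F_{p^2})$, so $U_{m+2}=p^*U_m$. Finally $U_1^\sigma=m_1\equiv b_1\pmod p$.
\end{proof}

\section{A residue formula for the regulator}\label{tower}

The formula of this section plays the role of the Kronecker--Eisenstein series. The periods $\Lambda_\nu$ below are a variant of those of Colmez \cite{Col92}, and the functional $I$ is a form of the residue symbol of Artin--Schreier--Witt theory.

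Put $n_j=(p^*)^j$. Let $R_j^+$ be the ring of integral analytic functions over $W$ on the residue discs that meet $E[p^j]$. It is a finite product of power series rings. We regard $R_j^+$ as a subring of $R_{j+1}^+$ through $[p^*]^*$, and we call $j$ the \emph{level}. We have $R_0^+=W[[s]]$ with $s=1/v$, and $R_j^+/s$ is the coordinate ring of $E[p^j]$.

Let $R^+$ be the $(p,s)$-adic completion of $\bigcup_jR_j^+$. Let $R_j$ and $R$ be the $p$-adic completions of $R_j^+[1/s]$ and $R^+[1/s]$. Since $[p]$ factors through Frobenius modulo $p$, the rings $R^+/p$ and $R/p$ are perfect. So $R^+$ and $R$ are rings of Witt vectors. From now on $\varphi$ denotes their canonical Frobenius automorphism, and $\ell$ is formed with this $\varphi$.

Let $f\in\{u,v,w\}$. As $[p^*]$ fixes $O$ and $\pm T$, the form $d\log f$ is equal to its trace under $[p^*]$. Hence
\[I_f(h)=\sum\Res(h\,d\log f)\in W\qquad(h\in R_j)\]
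does not depend on $j$. Here $f$ is taken at level $j$, and the sum runs over the boundaries of the discs of that level. For $h\in R_j^+$ we have $I_f(h)=\ord_O(f)h(O)$, so $I_f$ extends by continuity to $R$. Put $I=(I_w-I_v)/3$. By \eqref{g},
\[I(h)=\sum\Res(hg\,\omega)\quad(h\in R_j),\qquad I(R^+)=0.\]

\begin{lem}\label{frob}
If $\varphi_j$ is a continuous Frobenius lift on $R_j$ and $h\in R_i$ with $i\leqslant j$, then $\varphi_j(h)\equiv\varphi(h)\pmod{p^{j-i}}$. Moreover $I\circ\varphi=\sigma\circ I$.
\end{lem}

\begin{proof}
Let $t$ be a coordinate on each disc of level $j$, and write $\varphi_j(t)=\varphi(t)+pe$. Taylor's formula gives
\begin{equation}\label{taylor}
\varphi_j(h)-\varphi(h)=\sum_{m\geqslant1}\frac{(pe)^m}{m!}\varphi\Bigl(\frac{d^mh}{dt^m}\Bigr).
\end{equation}
At level $j$ we have $dh\equiv0\pmod{p^{j-i}}$, which proves the first claim.

Now take $\varphi_j(t)=t^p$. Since $w/v$ is a unit of $R_j^+$, \eqref{g} shows that $g\omega=\frac{\varphi_j}p(g\omega)+dh'$ for some $h'\in R_j^+$. Multiply by $\varphi_j(h)$ and take residues. The first term gives $\sigma I(h)$. The second gives $-\sum\Res(h'\,d\varphi_jh)$, which is divisible by $p^{j-i}$. Let $j\to\infty$ and use continuity.
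\end{proof}

We must also apply $I$ to unbounded functions. Let $\B$ be the completion of $R^+[1/p]$ for the family of seminorms with unit balls $R^+[s^N/p]$, $N\geqslant1$. Any analytic function over $W[1/p]$ on the discs of some level defines an element of $\B$. Since $\varphi(s)\equiv s^p\pmod p$, the maps $\varphi^{\pm1}$ extend to $\B$.

We say that $h\in R$ has \emph{order $\leqslant N$} if $s^{Ni}h\in R^++p^iR$ for all $i\geqslant1$. In that case
\begin{equation}\label{order}
I\bigl(R^+[s^N/p]\,h\bigr)\subset W,
\end{equation}
and the same holds for $I_u,I_v,I_w$ with $N+1$ in place of $N$. So $I(\Lambda h)$ and $I_f(\Lambda h)$ are defined for $\Lambda\in\B$. They are jointly continuous in $\Lambda$ and $h$ as long as the order of $h$ stays bounded. The maps $\varphi^{\pm1}$ preserve finiteness of the order, and Lemma \ref{frob} extends to these pairings.

Represent $\nu\in H$ by an integral form of the second kind with at most double poles at $\pm T$ and no other poles. Let $F_\nu$ be a Coleman primitive. The function $F_\nu\circ[p^*]-p^*F_\nu$ is rational and bounded on the torsion discs. Write $\Lambda_{\nu,j}$ for $n_jF_\nu$ at level $j$. Then $\Lambda_{\nu,j+1}-\Lambda_{\nu,j}\in p^{j-C}R_{j+1}^+$ for a constant $C$, so the limit
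\[\Lambda_\nu=\lim_{j\to\infty}\Lambda_{\nu,j}\in\B\]
exists. It vanishes at $O$ and depends only on the class $\nu$. We extend it linearly to $H[1/p]$. For example, $\Lambda_\omega$ is the formal logarithm $\lambda(s)$ of $E$. We also have
\begin{equation}\label{periodfrob}
\varphi(\Lambda_\nu)=\Lambda_{\Phi\nu}.
\end{equation}
Indeed, let $\varphi'$ be an overconvergent Frobenius lift on $E\setminus\{\pm T\}$. Then $\varphi'F_\nu-F_{\Phi\nu}$ is overconvergent, hence bounded on the torsion discs. And \eqref{taylor} gives $\varphi'\Lambda_{\nu,j}-\varphi\Lambda_{\nu,j}\in p^jR^+$, because $dF_\nu$ is integral.

\begin{thm}\label{residue}
For every $\nu\in H[1/p]$ we have $\langle\nu,\rho\rangle=\frac92I(\Lambda_\nu\,\ell(s))$.
\end{thm}

\begin{proof}
We may assume $\nu\in H$. Let $n=n_j$. The product of the translates of $u$ by $E[n]$ is a constant multiple of $[n]^*u$. By symmetry the same constant occurs for $v$ and $w$, so it is a cube root of unity. Up to torsion, $[n]^*\{v,u\}$ is therefore the sum of the $n^2$ translates of $\{[n]^*v,u\}$. On $H$ the translations act trivially and $[n]^*$ acts as $n$. So (S1) and (S3) give $\rho=n\pr\reg\{[n]^*v,u\}$.

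Fix an overconvergent lift $\varphi_E$ on $E\setminus\{O,\pm T\}$, and let $\ell_E$ be formed with it. We obtain
\begin{equation}\label{sumres}
\langle\nu,\rho\rangle=\sum\Res\Bigl(nF_\nu\cdot\Bigl(\ell_E([n]^*v)\,d\log u-\ell_E(u)\frac{\varphi_E}p\,d\log[n]^*v\Bigr)\Bigr).
\end{equation}
The sum runs over the discs that meet $E[n]$ or $E[n]\pm T$. We let $j\to\infty$.

Consider first the discs that meet $E[n]$. The lift $\varphi_E$ is regular on all of them except the disc of $O$. There it is overconvergent, and the local parameter divides $s$. Hence there is an $N$, independent of $j$, such that
\[\varphi_E(h)\in h^p+\frac p{s^N}R_j^+[[p/s^N]]\qquad(h\in R_j^+).\]
It follows that $\ell_E([n]^*v)$, $\ell_E(u)$ and $\varphi_E(1/s)$ have bounded order. By Lemma \ref{frob}, $\ell_E([n]^*v)$ tends to $\ell(v)$, where $v$ is now taken at level $0$. So the first term of \eqref{sumres} tends to $I_u(\Lambda_\nu\ell(v))$.

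In the second term, $d\log[n]^*v=n\,[n]^*(w-u)\,\omega$. That term is thus $n\sum\Res(\Lambda_{\nu,j}h\,\omega)$ with $h\in R_j$ of bounded order. Since $\Lambda_{\nu,j}\in\Lambda_{\nu,0}+p^{-C}R_j^+$, the sum of residues is bounded, and the term tends to $0$.

We treat the other discs by translating by $\pm T$. This permutes $u,v,w$ and replaces $\varphi_E$ by another lift. It also adds to $F_\nu$ a fixed rational function with poles in $\{O,\pm T\}$, whose contribution is $O(n)$ by the same estimate. Therefore
\[\langle\nu,\rho\rangle=I_u(\Lambda_\nu\ell(v))+I_v(\Lambda_\nu\ell(w))+I_w(\Lambda_\nu\ell(u)).\]
Modulo $R^+$ we have $\ell(u)\equiv2\ell(s)$ and $\ell(v)\equiv\ell(w)\equiv-\ell(s)$. Elements of $R^+$ contribute nothing, because $\Lambda_\nu(O)=0$. As $I_u+I_v+I_w=0$, the right side equals $3I_w(\Lambda_\nu\ell(s))$. Finally, $[-1]$ exchanges $I_v$ and $I_w$ and changes the sign of $\Lambda_\nu$. So $I_v=-I_w$ on $\Lambda_\nu\ell(s)$, and there $I_w=\frac32I$.
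\end{proof}

Put $\Lambda^*=\Lambda_{\omega^*}$ and $J(h)=\frac92I(\Lambda^*h)$. Theorem \ref{residue}, Lemma \ref{frob} and \eqref{periodfrob} give
\begin{equation}\label{JU}
J(\varphi^{-m}\ell(s))=U_m\qquad(m\in\Z).
\end{equation}

\section{Linking to the \texorpdfstring{$p$-adic $L$}{p-adic L}-values}\label{link}

Regard $\psi_{n_j}$ as an element of $R_j^+$. By Lemma \ref{psi} we have $\psi_{n_{j+1}}^{p^*}\equiv\psi_{n_j}$ and $\psi_{n_j}^{n_j}\equiv1$ modulo $s$. Hence the $(p,s)$-adic limit
\[X=\lim_{j\to\infty}\psi_{n_j}^{n_j}\in1+sR^+\]
exists. It has a compatible system of $p$-power roots, so it is a Teichm\"uller element. Its root $X_r=\varphi^{-r}(X)$ reduces modulo $s$ to the function $e_{p^r}$ on $E[p^r]$.

At level $r$, the form $\omega/s$ has residue $1/n_r$ at each point of $E[p^r]$. Lemma \ref{symbols} therefore says that
\[I(X_r^a/s)=-\frac{2\eps^r}{9\delta}\Bigl[\frac{a'}{p^r}\Bigr]\qquad(p\nmid a).\]
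So $[x]$ is algebraic and lies in $W$ for every $x\in\Z[1/p]$. Each eigencomponent $f$ of $\Theta_\tau$ is obtained from $\Theta_\tau$ by a polynomial in $T_p$ with algebraic coefficients. Hence its symbols are algebraic and bounded, as claimed in the introduction. Put
\[C_r=\sum_{\substack{0<a<p^r\\p\nmid a}}a\Bigl[\frac a{p^r}\Bigr],\qquad G_r(y)=\sum_{\substack{0<a<p^r\\p\nmid a}}\frac{y^a}a.\]
Since $1/a\equiv2Da'$ and $D=\delta^2$, we obtain
\begin{equation}\label{CG}
\eps^rC_r\equiv-\frac9{4\delta}I\bigl(G_r(X_r)/s\bigr)\pmod{p^r}.
\end{equation}

The $C_r$ are essentially Riemann sums for the $L$-values. Define $C_r(f)$ in the same way from $c_\tau[x]_f$, and put $\beta=\eps p/\alpha$. The Riemann sum of level $r$ for $\int_{\Z_p^\times}x\,d\mu_{f,\alpha}$ has error $O(p^r\alpha^{-r})$. Hence
\begin{equation}\label{riemann}
C_r(f)-\beta C_{r-1}(f)=\alpha^r\Bigl(1-\frac p\alpha\Bigr)c_\tau L_{p,\alpha}(f,2)+O(p^r).
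\end{equation}

The polynomial $G_r$ approximates a logarithm. If $\varphi(y)=y^p$, then formally $\ell(1-y)=-\sum_{p\nmid a}y^a/a$. Split the sum into classes modulo $p^r$ and expand $1/(a+mp^r)$ in powers of $p^r$. This gives
\begin{equation}\label{expansion}
\ell(1-y)=\frac{G_r(y)}{y^{p^r}-1}+\sum_{i\geqslant1}\frac{p^{ri}g_i(y)}{(y^{p^r}-1)^{i+1}},\qquad g_i\in\Z_p[y].
\end{equation}
The identity holds in the $p$-adic completion of $\Z_p[y,(1-y)^{-1}]$, since that ring embeds in $\Z_p[[y]]$.

The next lemma is a form of the $p$-adic Legendre relation (compare \cite{Col92}). We prove it directly because we need the exact constant. We write $(\log X)/s$ for $\frac{X-1}s\sum_{m\geqslant0}\frac{(1-X)^m}{m+1}$.

\begin{lem}\label{legendre}
In $\B$ we have $\dfrac{\log X}s=-2\delta\,\dfrac{\lambda(s)}s\,\Lambda^*$.
\end{lem}

\begin{proof}
Let $F$ be the Coleman primitive of $\omega^*$ whose expansion at $O$ is that of $\vartheta'/\vartheta$. Let $n=n_j$. For $z$ in a disc of level $j$, the points $\delta z\pm nz$ lie in a common disc, and
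\[\log\psi_n(z)=\int_{\delta z-nz}^{\delta z+nz}F\,\omega.\]
Indeed, the two sides have the same differential, by functoriality of Coleman primitives, and both vanish on $E[n]$.

The function $F(z+z')-F(z)-F(z')$ is rational on $E\times E$. Its poles lie where $z$, $z'$ or $z+z'$ equals $\pm T$, so it is bounded on the products of torsion discs. Integrate in $z'$ from $-nz$ to $nz$, and recall that the parameter of $nz$ is $s$. We find
\[\log\psi_n(z)=2\lambda(s)F(\delta z)+s\beta_j,\]
where the $\beta_j$ form a bounded sequence in $\B$. The function $F(\delta z)+\delta F(z)$ is also rational and bounded on the torsion discs. Multiply by $n/s$ and let $j\to\infty$. The right side tends to $-2\delta\Lambda^*\lambda(s)/s$. The left side tends to $(\log X)/s$, because $(\psi_n^n-1)/s\to(X-1)/s$ in the $(p,s)$-adic topology.
\end{proof}

\subsection{Proof of the case when \texorpdfstring{$p$}{p} is inert}

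Here there is only one torsion disc, and $R^+/p$ is a valuation ring with fraction field $R/p$. Put $s'=\varphi^{-1}(s)$.

\begin{lem}\label{factor}
The element $(X-1)/(ss')$ is a unit of $R^+$.
\end{lem}

\begin{proof}
By Lemma \ref{reduction}(2) and the uniqueness of Frobenius lifts on $R^+$, the element $\varphi^{-2}(s)$ is the parameter $1/v$ at level $1$. So $\xi=s/\varphi^{-2}(s)\in R_1^+$ is an equation for the non-zero points of $E[p]$, and $\xi(O)=p^*$.

The form $\N$ is anisotropic modulo $p$, so $e_p$ is a primitive $p$-th root of unity at each of these points. Hence $\xi$ divides
\[\xi'=1+X_1+\dots+X_1^{p-1}=\frac{X-1}{\varphi^{-1}(X-1)}.\]
Since $\xi'(O)=p$ and $R^+$ is local, $\xi'/\xi$ is a unit of $R^+$.

Put $e=(X-1)/(ss')\in R^\times$. Then $e/\varphi^{-2}(e)=(\xi'/\xi)\,\varphi^{-1}(\xi'/\xi)$ is a unit of $R^+$, and so is $\varphi^2(e)/e$. It follows that $e$ has valuation zero modulo $p$. Suppose that $e=e_0(1+p^ih)$ with $e_0$ a unit of $R^+$, $h\in R$ and $i\geqslant1$. Then $h^{p^2}-h$ lies in $R^+$ modulo $p$, and hence so does $h$. The lemma follows by induction on $i$.
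\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $r\geqslant1$. By \eqref{expansion},
\[\ell(1-X_r)=\frac{G_r(X_r)+p^rh}{X-1},\qquad h=\sum_{i\geqslant1}\frac{p^{r(i-1)}g_i(X_r)}{(X-1)^i}.\]
Modulo $p^i$, both $\ell(1-X_r)$ and $h$ lie in $(ss')^{-i}R^+$, by Lemma \ref{factor}. Since $s\equiv s'^p\pmod p$, we have $s^{2i}\in(s'^i,p^i)$. So both elements have order $\leqslant3$, and we may compute in the $p$-adic completion $\B_3$ of $R^+[s^3/p]$.

As $p\geqslant5$, the series $(\log X)/(X-1)$ and $\lambda(s)/s$ lie in the group $1+s\B_3$. Lemma \ref{legendre} then gives
\[-2\delta\Lambda^*=\frac{X-1}s(1+s\beta')\qquad\text{with }\beta'\in\B_3.\]
Using $I(R^+)=0$ and \eqref{order}, we get
\begin{align*}
-2\delta I\bigl(\Lambda^*\ell(1-X_r)\bigr)&=I\bigl(G_r(X_r)/s\bigr)+p^rI(h/s)+p^rI(\beta'h)\\
&\equiv I\bigl(G_r(X_r)/s\bigr)\pmod{p^r}.
\end{align*}
By \eqref{CG}, this means $\eps^rC_r\equiv J(\ell(1-X_r))$. Lemma \ref{factor} shows that
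\[\ell(1-X_r)\equiv\varphi^{-r}\ell(s)+\varphi^{-r-1}\ell(s)\pmod{R^+}.\]
From \eqref{JU} we conclude that
\begin{equation}\label{inert}
\eps^rC_r\equiv U_r+U_{r+1}\pmod{p^r}.
\end{equation}

Now let $\alpha^2=p^*$. Then $\beta=-\alpha$ and $1-p/\alpha=1+\eps\alpha$. By \eqref{inert} and Corollary \ref{coordinates}(2),
\[C_{2i}+\alpha C_{2i-1}\equiv\alpha^{2i}(1+\eps\alpha)\Bigl(m_0+\frac\eps\alpha m_1^\sigma\Bigr)\pmod{p^{2i-1}}.\]
Compare this with \eqref{riemann} for $f=\Theta_\tau$, divide by $\alpha^{2i}$, and let $i\to\infty$.
\end{proof}

\subsection{Proof of the case when \texorpdfstring{$p$}{p} splits}

Here the $p$-divisible group of $E$ over $W$ is $\mu_{p^\infty}\times\Q_p/\Z_p$. Let $Y=1+\Omega_ps+\cdots$ be a multiplicative parameter of the formal group. It is a Teichm\"uller element of $R^+$, and we put $Y_r=\varphi^{-r}(Y)$. The ring $R^+$ consists of the continuous functions of a variable $x\in\Z_p$ with values in the completion of $W[Y^{1/p^\infty}]$. The class of $x$ modulo $p^j$ labels the discs of level $j$.

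The form $\N$ is non-degenerate and vanishes on each of the two factors of the Tate module. After multiplying $x$ by a unit, we thus have $X_r\equiv Y_r^x\pmod s$ for all $r$. Raising to $p$-power exponents and passing to the limit gives $X_r=Y_r^x$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $F$ be the primitive of $\omega^*$ that vanishes at $O$. On the disc of $O$, with parameter $t$, the series $F(t)-\alpha_0^{-1}F^\sigma(t^p)$ is bounded. By iteration $F$ is bounded on this disc. The addition formula used in Lemma \ref{legendre} then shows that $F$ is constant on each torsion disc, up to a uniformly bounded error. So $\Lambda^*$ is a function of $x$ alone. Reducing Lemma \ref{legendre} modulo $s$ gives $-2\delta\Lambda^*=\Omega_px$, that is,
\begin{equation}\label{Jx}
J(h)=-\frac{9\Omega_p}{4\delta}I(xh).
\end{equation}

Suppose that $\ord_px=i<r$. Absorb the unit $x/p^i$ into the summation index of $G_r$, and then sum over the classes modulo $p^{r-i}$. This gives
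\[G_r(Y_r^x)\equiv x\,G_{r-i}(Y_{r-i})\pmod{(p^r,Y-1)}.\]
If $\ord_px\geqslant r$, the left side is $\equiv0$. Modulo $R^+$ we have $1/s\equiv\Omega_p/(Y-1)$ and $\ell(1-Y_m)\equiv\varphi^{-m}\ell(s)$. So \eqref{CG}, \eqref{expansion} and \eqref{Jx} give
\[\eps^rC_r\equiv\sum_{i=0}^{r-1}J\bigl(\mathbf 1_{p^i\Z_p^\times}\,\ell(1-Y_{r-i})\bigr)\pmod{p^r}.\]

Take a function of level $j$, extend it by zero, and read it at level $j+1$ without pulling it back. By definition this does not change the value of $I$. The operation replaces $x$ by $x/p^*$ and $Y_m$ by $Y_{m+1}^{\pm1}$, and multiplies by $\mathbf 1_{p\Z_p}$. Note that $\ell(1-Y_m^{-1})=\ell(1-Y_m)$. Applying the operation $i$ times and using \eqref{Jx} and \eqref{JU}, we get
\[J\bigl(\mathbf 1_{p^i\Z_p}\,\ell(1-Y_m)\bigr)=(p^*)^iU_{m-i}.\]
Therefore
\begin{equation}\label{split}
\eps^rC_r\equiv\sum_{i=0}^{r-1}(p^*)^i\bigl(U_{r-2i}-p^*U_{r-2i-1}\bigr)\pmod{p^r}.
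\end{equation}

In the present case $p^*=\eps p$. With $V_r=\eps^rU_r$, formula \eqref{split} implies
\[C_r-\eps pC_{r-2}=V_r-pV_{r-1}+O(p^r).\]
On the other hand, iterating \eqref{riemann} with $\alpha=\alpha_f$ gives
\[C_r(f)=\alpha^r\frac{1-p/\alpha}{1-\beta/\alpha}\,c_\tau L_{p,\alpha}(f,2)+O(p^r).\]
Put $V'_r=c_\tau\sum_f\alpha_f^rL_{p,\alpha_f}(f,2)$. Since $\alpha\beta=\eps p$, we also have
\[C_r-\eps pC_{r-2}=V'_r-pV'_{r-1}+O(p^r).\]
Hence $V_r-V'_r=O(p^r)$. Let $r=N!$ and $N\to\infty$. Then $\alpha_f^r\to1$, so $V'_r\to c_\tau L_p(\Theta_\tau,2)$. The number $m_0$ and the unit $\alpha_0$ lie in a finite unramified extension of $\Z_p$. For large $N$ we thus have $V_r=m_0\prod_{i=0}^{r-1}\sigma^i(\alpha_0)$, and this tends to $m_0$. So $m_0=c_\tau L_p(\Theta_\tau,2)$, and Corollary \ref{coordinates}(1) completes the proof.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{modp}]
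We have $\frac1p\binom p{3j}\equiv\frac{(-1)^{j-1}}{3j}\pmod p$, so the left side is congruent to $b_1$. For $r=1$, both \eqref{inert} and \eqref{split} reduce to $\eps C_1\equiv U_1\pmod p$. By Corollary \ref{coordinates}, $b_1\equiv U_1^\sigma\equiv\eps C_1^\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cond27}]
Here $D=-27$, $c_\tau=81/8$ and $\eps=1$. If $p$ splits, the claim is immediate from Theorem \ref{main}(1). If $p$ is inert, then $\beta=-\alpha$, and $m_0,m_1\in\Z_p$ by uniqueness. Put $H_r=h_r+\alpha h_{r-1}$. By \eqref{hrec} we have $\ord_pH_r=r/2$ and $H_r=\alpha H_{r-1}+O(p^r)$. Since
\[b_r+\alpha b_{r-1}=m_0H_r+m_1H_{r-1}+O(p^r),\]
the quotient tends to $m_0+m_1/\alpha$. Now apply Theorem \ref{main}(2).
\end{proof}

\section{Some remarks}

We record two numerical checks of the signs, both with $p=5$. They are not used in the proofs. For $k=-6$ the prime $5$ is inert. One finds $b_1=-1986$, $b_2\equiv0\pmod{25}$ and $h_1=1440$, so $(m_0,m_1)\equiv(2,4)\pmod5$. The modular symbols of $f_{27}$ give $C_1\equiv4\pmod5$ and $C_2\equiv20\pmod{25}$, as \eqref{inert} predicts. For $\tau=i$ and $k=3+3\sqrt3$ the prime $5$ splits, $\eps=-1$, and $\sigma$ changes the sign of $\sqrt3$. Here $b_1=3261+1923\sqrt3$, and a numerical evaluation of \eqref{latticesum} gives $C_1\equiv4+3\sqrt3\pmod5$. This agrees with Corollary \ref{modp}.

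We have not treated the primes dividing $6D$, and we prove nothing new about the real Mahler measure. Proposition \ref{kappa} and Theorem \ref{residue} make no use of complex multiplication. It is therefore natural to expect congruences like those of Theorem \ref{main} for the non-CM parameters in Boyd's conjectures, with Boyd's rational factors. Our method does not reach them, because it has no substitute for Lemma \ref{symbols}.

\end{document}
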